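\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bl}{{\bullet}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Regenerative Clonal Sets on the Boundary of a Branching Tree}
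\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Take the planar tree of a supercritical Markov branching process and lay its boundary on an interval according to a mass measure. The leaves that carry the allele of the root form the \emph{clonal set}. Duchamps and Lambert proved that this set is regenerative when the tree is binary and the mutations are neutral, Poissonian and finite in number along a given lineage.

We give a necessary and sufficient condition for the clonal set to be regenerative, and we compute its Laplace exponent when the condition holds. Offspring laws are arbitrary and may depend on time, and mutations need not be neutral. For neutral Poissonian mutations in continuous time, the condition says that the tree is binary. On binary trees we treat every mutation rate, and the Laplace exponents so obtained are exactly the unbounded complete Bernstein functions. On a time-homogeneous tree which is not binary, the law of the clonal set is singular with respect to that of every regenerative set.

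\bigskip
\noindent MSC2020 subject classifications: primary 60J80; secondary 60G51; 60G55; 60G57; 92D10.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper, we determine which branching populations have a regenerative clonal set. The genealogy is a planar tree, whose \emph{boundary} consists of the infinite lines of descent, or leaves. A limit of rescaled counting measures gives the boundary a finite mass $T$, and listing the leaves from left to right lays them on the interval $[0,T]$. Each mutation creates a new allele. The leaves whose lineage bears no mutation form the \emph{clonal set} $R\subset[0,T]$. When $R$ is \emph{regenerative}, that is, when it is the range of a subordinator, its whole law is encoded by one Laplace exponent.

Our starting point is a theorem of Duchamps and Lambert \cite[Theorem 3.3]{DL}. They represent the boundary of a supercritical binary tree by a \emph{coalescent point process} (CPP) with intensity $\nu$, and put neutral Poissonian mutations on it at rate $\mu(\dd x)$, where $x$ is the distance to the boundary. They assume that $\nu$ and $\mu$ are diffuse, that $\underline\mu(x):=\mu([0,x])$ is finite and that $\underline\mu(\infty)=\infty$. They show that the clonal set, seen from a clonal leaf, is regenerative with Laplace exponent $\phi$ given by
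\begin{equation}\label{eq:DL}
\frac1{\phi(\lambda)}=\int_{(0,\infty)}\frac{\e^{-\underline\mu(x)}}{\lambda+\nu([x,\infty])}\,\mu(\dd x),
\end{equation}
and that the clonal leaves span another CPP.

This result has three restrictions. First, $\mu$ is finite near the boundary. This excludes a constant mutation rate $\theta$ on the Yule tree, which corresponds to $\mu(\dd x)=\theta\,\dd x/x$. Second, mutations are neutral and independent of births. Third, the tree is binary. We remove the first two restrictions and prove that the third is necessary.

Coalescent point processes go back to Popovic \cite{Pop} and describe many binary genealogies \cite{LS}. Their clonal subtrees were studied for finite $\nu$ in \cite{Lam,CL}, and mutations at birth were studied in \cite{Del,Ric}. Moments of the clonal mass in a stationary quadratic branching population appear in \cite{ADH}. Lambert and Popovic \cite{LP} described the successive coalescence times for general offspring laws; these are independent in the linear fractional case, but not in general.

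The other closely related work is Marchal's. In \cite{M04} he obtained stable regenerative sets by cutting the Brownian CPP at its branching points. In \cite{M15} he constructed nested regenerative sets with exponents
\begin{equation}\label{eq:Marchal}
\phi^{(\alpha)}(\lambda)=\exp\int_0^1\frac{\lambda-1}{1+(\lambda-1)x}\,\alpha(x)\,\dd x,\qquad \alpha:[0,1]\to[0,1].
\end{equation}
Up to constant factors, these are all the complete Bernstein functions \cite{AJR,DS}. Both \eqref{eq:DL} and a killed version of \eqref{eq:Marchal} will come out of a single formula. We know of no earlier converse to these regeneration results.

In Section \ref{sec:prelim} we set up a model in which the clonal individuals form a time-inhomogeneous Markov branching process, while mutant families enter only through their masses.

Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}: the clonal set is regenerative if and only if no clonal child is ever born with siblings or mutant mass on both of its sides. No moment assumption is made. The theorem also identifies the local time, the Laplace exponent and the reduced clonal tree. For sufficiency, we identify the gaps of $R$ with the faces of a planar tree. For necessity, we apply a strict form of the Harris inequality along a typical clonal lineage.

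Section \ref{sec:neutral} deals with neutral mutations. For Poissonian mutations the criterion holds exactly when the tree is binary (Corollary \ref{cor:binary}). Theorem \ref{thm:cpp} extends \eqref{eq:DL} to all mutation rates, gives the exact condition for the existence of clonal leaves, and classifies the resulting sets.

Section \ref{sec:multi} returns to trees with multiple births. In the time-homogeneous case, one realization of the clonal set suffices to tell it from every regenerative set (Theorem \ref{thm:sing}). Theorem \ref{thm:main} does not allow events at fixed times, so discrete generations are treated separately, for neutral mutations, in Proposition \ref{prop:discrete}.

\section{Preliminaries and Construction}\label{sec:prelim}

Throughout, a \textbf{regenerative set} is the closed range of a possibly killed subordinator. The facts that we need about such sets are collected in Appendix \ref{app:sub}.

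\subsection{The Coalescent Point Process}

Let $\nu$ be a measure on $(0,\infty]$ with $0<\nu((x,\infty])<\infty$ for all $x>0$. Consider a Poisson point process with intensity $\dd s\otimes\nu$ on $(0,\infty)\times(0,\infty]$. Draw each atom $(s,x)$ as a vertical \emph{tooth} $\{s\}\times(0,x)$, and add an infinite \emph{origin branch} at $s=0$. At height $x$, the \emph{lineage} of $s\ge0$ lies on the last tooth in $(0,s]$ that is higher than $x$, or on the origin branch if there is none.

Let $T(z)$ be the position of the first tooth higher than $z$. The \textbf{CPP of height $z$} is the tree formed below height $z$ by the lineages of $[0,T(z))$, with Lebesgue measure on its boundary. It is called \textbf{Brownian} if $\nu(\dd x)=\dd x/x^2$. We will use the following result, which is \cite[Lemma 5.5 and Theorem 5.6]{DL} up to a scaling.

\begin{prop}\label{prop:yule}
Let $A$ be a positive, continuous, nonincreasing function on $[0,\infty)$ tending to $0$. Take a planar binary pure-birth tree with birth rate $-\dd A/A$. Give the leaves descending from $u$ the mass $\lim_t A(t)N_u(t)$, where $N_u(t)$ is the number of descendants of $u$ at time $t$. When time $t$ is replaced by the height $A(t)$, this planar measured tree is a Brownian CPP of height $A(0)$.
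\end{prop}

\subsection{Clonal Trees with Measured Boundary}

Let $E$ be a standard Borel space of \emph{events}. Each event $e$ determines, measurably, an integer $k=k(e)\ge0$ and a \textbf{word}
\[
a_0\,\bl\,a_1\,\bl\cdots\bl\,a_k,\qquad a_i\in[0,\infty).
\]
The $k$ bullets stand for clonal children, from left to right. The number $a_i$ is the total boundary mass of the mutant families founded at that place. We omit zeros from words and write $|e|:=\sum_i a_i$. An event may hold further information, such as the entire trees of the mutant families. Nothing is assumed about the way these families grow.

Let $\Pi$ be a measure on $[0,\infty)\times E$ whose first marginal is diffuse and Radon. Each clonal individual has an independent Poisson point process with intensity $\Pi$. At the first atom $(t,e)$ after its birth, the individual is replaced by the word of $e$. Let $\PP_t$ be the law of the tree started from one individual at time $t$, and let $\PP:=\PP_0$. Since $\PP_t$ is obtained by conditioning $\PP$ on the absence of events before $t$, which has positive probability, almost sure statements pass from $\PP$ to $\PP_t$.

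Let $\ZZ_t$ be the set of clonal individuals alive at time $t$, let $Z_t:=\#\ZZ_t$, and let $\FF_t$ be generated by the tree up to time $t$. The \emph{subtree} of $u\in\ZZ_t$ consists of what happens to $u$ and its descendants after time $t$. We write $Z_u(s)$ for the number of its individuals at time $s$. The \textbf{clonal boundary} $\partial$ is the set of clonal lines of descent defined for all times, called leaves. It is ordered from left to right, and its topology is generated by the sets $B_u$ of leaves passing through $u$. We set
\[
S:=\{\partial\ne\varnothing\},\qquad p(t):=\PP_t(S),\qquad q(t):=1-p(t).
\]
An individual $u$ is \emph{prolific} if $B_u\neq\varnothing$. Prolific individuals form the \textbf{reduced clonal tree}.

\begin{definition}
A finite random measure $\gamma$ on $\partial$ is a \textbf{branching measure} if for each integer $n\ge0$ there is a measurable map $\Gamma_n$ such that a.s.\ $\gamma(B_u)=\Gamma_n(\text{subtree of }u)$ for all $u\in\ZZ_n$.
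\end{definition}

Any finite almost sure limit of deterministically rescaled counting measures is of this kind. We fix a branching measure $\ell$, which gives the mass of the clonal leaves. It may be zero. The total mass of the population is
\[
T:=\ell(\partial)+\sum|e|,
\]
where the sum runs over the events of the tree. Our assumptions are:
\begin{equation}\label{A}\tag{A}
\begin{gathered}
\text{a.s.\ finitely many events occur in bounded time,}\qquad \PP(S)>0,\\
T<\infty\ \text{ a.s.},\qquad T>0\ \text{ a.s.\ on }S,\\
\Pi([0,\infty)\times\{k\ne1\})=\infty,\qquad \Pi([0,t]\times\{k\ge2\})>0\ \text{ for all }t>0.
\end{gathered}
\end{equation}
The first condition on the last line rules out finite boundaries. The second only fixes the origin of time: before clonal branching is possible there is at most one clonal individual, and on $S$ the events of that period merely translate the clonal set.

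The leaves and the masses $a_i$ are totally ordered by the planar order. The \emph{position} $Y(\xi)$ of a leaf $\xi$ is the sum of $\ell(\{\eta<\xi\})$ and of all the masses $a_i$ to its left. The \textbf{clonal set} is
\[
R:=Y(\partial)\subset[0,T].
\]
The subtree of $u\in\ZZ_t$ occupies a closed interval $I_u$, whose length $T_u$ is the total mass of that subtree. For fixed $t$, these intervals follow each other in the planar order and meet only at endpoints. The set $Y(B_u)\subset I_u$ is a translate of the clonal set of the subtree, and differs from $R\cap I_u$ by at most two points.

The first part of the next lemma is in the spirit of \cite{Lin}, and the second uses Heyde's martingale \cite{Hey}.

\begin{lemma}\label{lem:basic}
Assume \eqref{A}.
\begin{enumerate}[(i)]
\item Almost surely, $\partial$ has no isolated point. In particular, $Z_t\to\infty$ on $S$.
\item A branching measure $\gamma$ a.s.\ has no atom, and there are constants $\epsilon_n$ such that a.s.\ $\gamma(B_u)=\lim_n\epsilon_nZ_u(n)$ for all $u$. If $\gamma$ is not a.s.\ zero, every branching measure is a deterministic multiple of $\gamma$.
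\item Almost surely on $S$, the map $Y$ is continuous and $R$ is compact and infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) When $Z_t\ge2$,
\[
\PP(\#\partial=1\mid\FF_t)\le Z_t\,p(t)q(t)^{Z_t-1}\le1/2.
\]
By L\'evy's zero-one law along rational times, $Z_t=1$ for all large $t$ on the event $\{\#\partial=1\}$. But under $\PP_t$, the process $Z$ stays at $1$ forever with probability $\exp(-\Pi([t,\infty)\times\{k\ne1\}))=0$. Hence $\PP(\#\partial=1)=0$, and the same holds in every subtree.

(ii) Let $\psi_n(\lambda):=\E_n[\e^{-\lambda\Gamma_n}]$. For $\lambda>0$, the branching property and martingale convergence give
\[
\psi_n(\lambda)^{Z_u(n)}=\E[\e^{-\lambda\gamma(B_u)}\mid\FF_n]\longrightarrow\e^{-\lambda\gamma(B_u)}\qquad\text{a.s.}
\]
So we can take $\epsilon_n:=-\log\psi_n(1)$. By (i), $\psi_n(\lambda)\to1$, whence $Z_n(1-\psi_n(\lambda))\to\lambda\gamma(\partial)$. If $M$ is the mass of the largest atom of $\gamma$, then
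\[
\E[(1-\e^{-M})^2\mid\FF_n]\le Z_n\E_n[(1-\e^{-\Gamma_n})^2]=Z_n\big(2(1-\psi_n(1))-(1-\psi_n(2))\big)\longrightarrow0,
\]
so that $M=0$ a.s. Finally, let $\gamma'$ be another branching measure, with constants $\epsilon_n'$. On the event $\{\gamma(\partial)>0\}$, the deterministic sequence $\epsilon'_n/\epsilon_n$ converges to a finite limit $c$. If this event has positive probability, we get $\gamma'=c\gamma$ a.s.

(iii) Along a leaf $\xi$, the lengths $T_u$ decrease to $\ell(\{\xi\})=0$, because $\sum|e|<\infty$. So $Y$ is continuous on the compact space $\partial$. For each prolific $u\in\ZZ_n$, the interval $I_u$ has positive length and meets $R$. A point lies in at most two of these intervals, and their number tends to infinity on $S$ by (i).
\end{proof}

\subsection{The Tree Seen from a Typical Clonal Leaf}

We need a version of the classical spine decomposition \cite{LPP}. An event on a given line of descent is recorded as a \textbf{spine event} $w=(t,e,j,(\tau_i)_{i\ne j})$. Here $j\in\{1,\dots,k(e)\}$ is the child followed by the line, and the $\tau_i$ are the subtrees of the other children. With $\#$ the counting measure on $\{1,\dots,k(e)\}$, set
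\[
\widehat\Pi(\dd w):=\Pi(\dd t,\dd e)\,\#(\dd j)\prod_{i\ne j}\PP_t(\dd\tau_i).
\]

\begin{lemma}\label{lem:spine}
Assume \eqref{A}, and let $\LL$ be a branching measure whose total mass $X$ has mean $1$. Then $m(t):=1/\E[Z_t]$ is positive, $\E_t[X]=m(t)$, and a.s.
\begin{equation}\label{eq:L}
\LL(B_u)=\lim_{s\to\infty}m(s)Z_u(s).
\end{equation}
Under the probability measure $\QQ_t:=m(t)^{-1}\PP_t(\dd\tau)\LL(\dd\xi)$, the spine events along $\xi$ form a Poisson point process with intensity $\widehat\Pi$ restricted to times after $t$.
\end{lemma}

\begin{proof}
Fix $t<s$. Under $\PP_t$, the expected number of individuals of $\ZZ_s$ whose successive spine events are $w_1,\dots,w_n$ is
\begin{equation}\label{eq:lines}
\e^{-\Pi([t,s]\times E)}\,\widehat\Pi(\dd w_1)\cdots\widehat\Pi(\dd w_n).
\end{equation}
Integrating and summing over $n$ gives $\E_t[Z_s]=\exp\int_{[t,s]\times E}(k-1)\,\dd\Pi$.

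By Lemma \ref{lem:basic}(ii), $\LL(B_u)$ is the same function of the subtree of $u$ at all times, so $\E[\LL(B_u)\mid\FF_s]=Z_u(s)\E_s[X]$. At the root this gives $\E[Z_s]\,\E_s[X]=1$, and martingale convergence gives \eqref{eq:L}. The subtree of $u\in\ZZ_s$ is independent of the spine events of $u$. Hence the $\QQ_t$-law of the spine events before $s$ is \eqref{eq:lines} multiplied by $m(s)/m(t)$, which is the announced Poisson law.
\end{proof}

\section{Regenerative Clonal Sets}\label{sec:main}

\subsection{The Criterion}

Say that the $j$-th child in a word is \textbf{enclosed} if there is something on its left ($j>1$ or $a_0>0$) and something on its right ($j<k$ or $a_k>0$). The words with no enclosed child are
\begin{equation}\label{eq:words}
a,\qquad a\,\bl,\qquad \bl\,a,\qquad \bl\,a\,\bl\qquad\qquad(a\ge0).
\end{equation}
When only these words occur, $Z$ is a birth-death process with birth rate $b(\dd t):=\Pi(\dd t,\{k=2\})$ and death rate $\kappa(\dd t):=\Pi(\dd t,\{k=0\})$. In that case we write
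\[
m(t):=\e^{\kappa([0,t])-b([0,t])},\qquad A(t):=\int_t^\infty m\,\dd b,\qquad F_t(\lambda):=\E_t[\e^{-\lambda T}].
\]

\begin{theorem}\label{thm:main}
Assume \eqref{A}. Conditional on $S$, the set $R-\min R$ is regenerative if and only if $\Pi$-almost every event has a word in the list \eqref{eq:words}. In that case, the following holds conditional on $S$.
\begin{enumerate}[(i)]
\item The limits \eqref{eq:L} exist and define a measure $\LL$ on $\partial$. The reduced clonal tree, with heights $A(t)$ and boundary measure $\LL$, is a Brownian CPP of height $A(0)$.
\item The image of $\LL$ under $Y-\min R$ is a local time of $R-\min R$. The associated Laplace exponent $\phi$ is given by
\begin{equation}\label{eq:phi}
\frac1{\phi(\lambda)}=\int_{[0,\infty)\times\{k=2\}}m(t)\,\e^{-\lambda|e|-\Lambda_t(\lambda)}\,\Pi(\dd t,\dd e),
\end{equation}
where
\[
\Lambda_t(\lambda):=\int_{(t,\infty)\times E}k(e)\Big(1-\e^{-\lambda|e|}F_s(\lambda)^{k(e)-1}\Big)\,\Pi(\dd s,\dd e).
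\]
\end{enumerate}
\end{theorem}

\begin{remark}
The criterion holds whenever a clonal individual is replaced by at most two individuals at a time, clonal or not. The mutants may then have any fitness and any offspring law, as long as $T$ is finite.
\end{remark}

\subsection{Gaps and Faces}

Here we assume that only the words \eqref{eq:words} occur. The idea is that each event then adds mass to a single face of the reduced clonal tree, so that different faces receive independent masses.

\begin{proof}[Proof of Theorem \ref{thm:main}: sufficiency, (i) and (ii)]
\emph{Survival.} By \cite[Proposition A.1]{DL},
\begin{equation}\label{eq:kendall}
\PP_t(Z_s>0)=\frac{m(t)}{m(s)+\int_t^sm\,\dd b}.
\end{equation}
As $\PP(S)>0$, we have $A(0)<\infty$, and $m(s)$ has a finite limit. If this limit were positive, $b$ and then $\kappa$ would be finite measures, contrary to \eqref{A}. Hence $m(s)\to0$ and $p(t)=m(t)/A(t)$.

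\emph{The reduced tree.} We use the usual decomposition into prolific and non-prolific individuals. Under $\PP_s(\,\cdot\mid S)$, no event occurs before $t$ with probability $\e^{-\Pi([s,t]\times E)}p(t)/p(s)$. The first event is $(t,e)$, with a specified set of $i\ge1$ prolific children, with probability
\[
\e^{-\Pi([s,t]\times E)}\,p(t)^iq(t)^{k-i}\,\Pi(\dd t,\dd e)/p(s).
\]
Thus such an event happens to a prolific individual at rate
\begin{equation}\label{eq:rates}
p(t)^{i-1}q(t)^{k-i}\,\Pi(\dd t,\dd e).
\end{equation}
The children then start independent trees, conditioned on $S$ or on its complement.

The events with $i=2$ are the branching points of the reduced tree. It is therefore a pure-birth tree with rate $p\,\dd b=-\dd A/A$. Proposition \ref{prop:yule} equips it with a measure $\LL$, which we set to zero outside $S$. This is a branching measure, and its total mass $X$ has mean $p(0)A(0)=1$. Lemma \ref{lem:spine} now gives (i). By Lemma \ref{lem:basic}(ii), $\ell=c\LL$ for a constant $c\ge0$.

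\emph{The faces.} An event with $i=1$ leaves a \emph{deposit} next to an edge of the reduced tree. The deposit is $|e|$, plus the total mass of the non-prolific child if there is one. For the words \eqref{eq:words}, it lies entirely on one side of the edge. By \eqref{eq:rates}, conditional on the reduced tree, the left deposits and the right deposits are independent Poisson point processes on its edges, with intensities that depend only on time.

Label the edges of the reduced tree by finite words in $\{0,1\}$, with $0$ for left. Let $t_v$ be the time of the branching point that ends the edge $v$. Define $\Delta_v$ as the sum of
\begin{itemize}
\item the middle mass $a$ of the word $\bl\,a\,\bl$ at this branching point,
\item the right deposits on the edges $v01^j$, $j\ge0$,
\item the left deposits on the edges $v10^j$, $j\ge0$.
\end{itemize}
This is all the mass lying between the consecutive leaves $v0111\ldots$ and $v1000\ldots$ Let $G$ be the sum of the left deposits on the edges $0^j$, and $D$ the sum of the right deposits on the edges $1^j$, $j\ge0$.

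Each side of each edge is used exactly once. So $G$, $D$ and the $\Delta_v$ are independent conditional on the reduced tree. The edges $v01^j$ together cover the time interval $(t_v,\infty)$, and so do the edges $v10^j$. Hence the conditional law of $\Delta_v$ depends only on $t_v$. For the same reason, $(G,D)$ is independent of the reduced tree. Let $f_t(\lambda)$ be the Laplace transform of $\Delta_v$ given $t_v=t$, and set
\[
H_t(\lambda):=\E_t[\e^{-\lambda(G+D)}\mid S],\qquad b^\lambda(\dd t):=\int_{\{k=2\}}\e^{-\lambda|e|}\,\Pi(\dd t,\dd e).
\]
The three terms in $\Delta_v$ are conditionally independent, so
\begin{equation}\label{eq:face}
f_t(\lambda)\,b(\dd t)=H_t(\lambda)\,b^\lambda(\dd t).
\end{equation}

\emph{The subordinator.} Let $s_v$ be the $\LL$-mass to the left of $v1000\ldots$ By (i), the points $(s_v,t_v)$ form a Poisson point process with intensity $\dd s\otimes\dd(1/A(t))$, stopped at the independent exponential time $X$ of mean $A(0)$. Mark these points with the $\Delta_v$, whose sum is at most $T$. By the marking theorem,
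\[
\sigma_s:=cs+\sum_{s_v\le s}\Delta_v,\qquad 0\le s<X,
\]
is a subordinator killed at rate $1/A(0)$, independent of $(G,D)$.

The map $\xi\mapsto\LL(\{\eta<\xi\})$ sends $\partial$ onto $[0,X]$, and identifies only the pairs of consecutive leaves. The two leaves sent to $s_v$ have positions $G+\sigma_{s_v-}$ and $G+\sigma_{s_v}$. Any other leaf, sent to $s$, has position $G+\sigma_{s-}$, with $\sigma_{0-}:=0$. Therefore $R-G$ is the closed range of $\sigma$, its local time is the image of $\LL$, and $T=G+\sigma_{X-}+D$.

\emph{The Laplace exponent.} The same description holds under $\PP_t$, with exponent
\[
\phi_t(\lambda)=\frac1{A(t)}+c\lambda+\int_t^\infty(1-f_s(\lambda))\,\dd\Big(\frac1{A(s)}\Big).
\]
This is continuous in $t$. Since $\dd(1/A)=mA^{-2}\,\dd b$, equation \eqref{eq:face} gives
\[
\dd\phi_t(\lambda)=f_t(\lambda)\,\dd\Big(\frac1{A(t)}\Big)=\frac{m(t)H_t(\lambda)}{A(t)^2}\,b^\lambda(\dd t).
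\]
On the other hand,
\[
\E_t[X\e^{-\lambda T}]=p(t)H_t(\lambda)\int_0^\infty\frac{s}{A(t)}\,\e^{-s\phi_t(\lambda)}\,\dd s=\frac{m(t)H_t(\lambda)}{A(t)^2\phi_t(\lambda)^2}.
\]
It follows that $-\dd(1/\phi_t(\lambda))=\E_t[X\e^{-\lambda T}]\,b^\lambda(\dd t)$. As $\phi_t\ge1/A(t)\to\infty$,
\[
\frac1{\phi(\lambda)}=\int_0^\infty\E_t[X\e^{-\lambda T}]\,b^\lambda(\dd t).
\]
Since $\ell$ has no atom, $T$ is the sum over the spine events of $\xi$ of $|e|$ and of the masses of the subtrees $\tau_i$. Lemma \ref{lem:spine} and the exponential formula give $\E_t[X\e^{-\lambda T}]=m(t)\e^{-\Lambda_t(\lambda)}$, which proves \eqref{eq:phi}.
\end{proof}

\subsection{The Two Sides of a Clonal Leaf}

In a regenerative set, the two sides of a point sampled from the local time are independent. We show that enclosed children make them positively correlated.

\begin{proof}[Proof of Theorem \ref{thm:main}: necessity]
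Suppose that $R-\min R$ is, conditional on $S$, distributed as the closed range of a subordinator $\sigma$ with lifetime $\zeta$. By Lemma \ref{lem:basic}(iii), this range is compact and infinite. So the Laplace exponent of $\sigma$ is unbounded, and $\zeta$ is exponential with finite mean.

\emph{The local time is a branching measure.} Let $L$ be the local time, translated so as to be carried by $R$, and set $L:=0$ outside $S$. Let $\Psi$ be the functional \eqref{eq:Psi} that recovers the local time from the set. For $u\in\ZZ_n$, define
\[
\LL(B_u):=L(I_u)=\Psi(R\cap I_u)=\Psi(Y(B_u)).
\]
Because $L$ has no atom and is carried by $R$, these numbers are additive from one integer time to the next. So they define a finite measure $\LL$ on $\partial$. Because $\Psi$ is translation invariant, $\LL$ is a branching measure.

Fix $\xi\in\partial$. Summing over the individuals of $\ZZ_n$ to the left of $\xi$ and letting $n\to\infty$, we get $\LL(\{\eta<\xi\})=L([0,Y(\xi)])$. Neither measure has atoms, so $L$ is the image of $\LL$ under $Y$. The mean of $\LL(\partial)$ is $\PP(S)\E[\zeta]$. After a linear time change of $\sigma$, this mean equals $1$ and Lemma \ref{lem:spine} applies.

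\emph{Independence.} Under $\QQ_0$, consider
\[
V^-:=Y(\xi)-\min R,\qquad V^+:=\max R-Y(\xi).
\]
For bounded measurable $f$ and $h$, the Markov property of $\sigma$ gives
\begin{align*}
\QQ_0[f(V^-)h(V^+)]&=\PP(S)\,\E\int_0^\zeta f(\sigma_s)\,h(\sigma_{\zeta-}-\sigma_s)\,\dd s\\
&=\PP(S)\,\E\Big[\int_0^\zeta f(\sigma_s)\,\dd s\Big]\,\E[h(\sigma_{\zeta-})].
\end{align*}
Thus $V^-$ and $V^+$ are independent.

\emph{Correlation.} For a spine event $w$, let $l^-(w)$ be the mass that it puts on the left of the spine, namely $a_0+\dots+a_{j-1}$ plus the masses of $\tau_1,\dots,\tau_{j-1}$. If one of these subtrees has a clonal leaf, let $n^-(w)$ be the part of $l^-(w)$ lying to the right of the leftmost such leaf. Otherwise let $n^-(w):=-\infty$. Then
\[
V^-=\sup\Big\{n^-(w)+\sum_{w'\text{ later than }w}l^-(w')\;:\;n^-(w)\ge0\Big\},
\]
where $w$ and $w'$ run over the spine events of $\xi$, and $\sup\varnothing=0$. This expresses $V^-$ as a nondecreasing function of the Poisson point process of Lemma \ref{lem:spine}. The same holds for $V^+$, with $l^+$ and $n^+$ defined on the right.

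Suppose that the events with an enclosed child have positive $\Pi$-measure. Since $\PP_t(T>0)\ge p(t)>0$ for all $t$, there are $0<t_1<t_2<\infty$ such that
\[
\mathcal W:=\{w:\ t_1\le t\le t_2,\ l^-(w)>0,\ l^+(w)>0\}
\]
has positive $\widehat\Pi$-measure. This measure is finite because $\E[Z_{t_2}]<\infty$. By the last condition in \eqref{A}, with positive probability some spine event before $t_1$ has $n^-\ge0$. On that event, adding any point $w\in\mathcal W$ to the process strictly increases the finite variable $V^-$. The same argument applies to $V^+$. Lemma \ref{lem:harris} then gives
\[
\Cov_{\QQ_0}\big(1-\e^{-V^-},\,1-\e^{-V^+}\big)>0,
\]
which contradicts independence.
\end{proof}

\section{Neutral Mutations}\label{sec:neutral}

\subsection{Poissonian Mutations on a Branching Tree}

Consider a non-explosive Markov branching process in which an individual is replaced by $k$ children at rate $\beta_k(\dd t)$, $k\ne1$. Assume that $\sum_k\beta_k$ is a diffuse Radon measure of infinite mass. Equip the boundary of its tree with a branching measure that is positive on survival, for instance a nondegenerate limit of rescaled counting measures. Put neutral Poissonian mutations on the tree at a diffuse Radon rate $\mu(\dd t)$.

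\begin{corollary}\label{cor:binary}
Suppose that clonal leaves exist with positive probability. Conditional on their existence, $R-\min R$ is regenerative if and only if $\beta_k=0$ for all $k\ge3$.
\end{corollary}

\begin{proof}
A branching event has the word made of $k$ bullets and no mass. A mutation is an event with $k=0$, which carries the whole mutant subtree and whose word is the mass of that subtree. The measure $\ell$ is the restriction of the boundary measure to the clonal leaves. Assumption \eqref{A} holds once time is counted from the moment when births become possible. Now apply Theorem \ref{thm:main}.
\end{proof}

Note that one mutation rate and one starting time suffice. Multiple births during any period, however short, destroy the regeneration property.

\subsection{Arbitrary Mutation Rates on a CPP}

Let $z\in(0,\infty]$ and let $\mu$ be any Radon measure on $(0,z)$. It may have atoms, and infinite mass near $0$ or near $z$. Put Poissonian mutations with intensity $\mu$ on the teeth of the Brownian CPP. As in \cite{DL}, we ignore the origin branch: let $\widetilde R$ be the closure of the set of $s\in[0,T(z))$ whose lineage meets no mutation on the teeth. Here $T(\infty)=\infty$.

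Let $g$ be a positive function on $(0,z)$ such that
\[
g(y)/g(x)=\e^{-\mu((x,y])},\qquad 0<x<y<z.
\]
It is unique up to a constant factor. Set $g:=0$ on $[z,\infty)$ and $W^\mu(x):=\int_0^xg(h)\,\dd h$.

\begin{theorem}\label{thm:cpp}
\begin{enumerate}[(i)]
\item If $\int_0g=\infty$, then $\widetilde R=\{0\}$ a.s.
\item If $\int_0g<\infty$, then $\widetilde R$ is a perfect regenerative set, with Laplace exponent given by
\begin{equation}\label{eq:g}
\frac1{\phi(\lambda)}=\int_0^\infty\frac{g(x)}{(1+\lambda x)^2}\,\dd x.
\end{equation}
For $y<z$, the tree spanned by the clonal leaves in $[0,T(y))$, measured by the local time, is a CPP of height $y$ whose intensity has tail $1/W^\mu$. The set $\widetilde R$ has positive Lebesgue measure if and only if $\mu$ is finite near $0$, and a.s.
\[
\dim_H\widetilde R=\liminf_{x\downarrow0}\frac{\log W^\mu(x)}{\log x}.
\]
\item The map from $(z,\mu)$ to the law of $\widetilde R$ is a bijection from the pairs with $\int_0g<\infty$ onto the laws of regenerative sets whose exponent is an unbounded complete Bernstein function.
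\end{enumerate}
\end{theorem}

\begin{remark}
The Brownian intensity is no restriction. For a general $\nu$, finite or not, with or without atoms, let $W(x):=1/\nu((x,\infty])$. Replace the height $h$ of each Brownian tooth by $\inf\{x:W(x)\ge h\}$. This produces a CPP with intensity $\nu$, whose teeth higher than $x$ are the Brownian teeth higher than $W(x)$. Mutations with intensity $\mu$ on this CPP therefore remove the same intervals as mutations with intensity $\mu\circ W^{-1}$ on the Brownian one. The theorem applies, with $z$ the first positive height at which $\mu\circ W^{-1}$ is not locally finite ($z=\infty$ if there is none).

Under the assumptions of \cite{DL}, $g(h)=\exp(-\mu(\{W\le h\}))$ is the tail of the image of $\e^{-\underline\mu}\dd\mu$ under $W$. Then \eqref{eq:g} becomes \eqref{eq:DL} by Fubini's theorem, and $\int_0^{W(x)}g=W(0)+\int_0^x\e^{-\underline\mu}\,\dd W$. We recover both parts of \cite[Theorem 3.3]{DL}.
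\end{remark}

\begin{remark}\label{rem:stable}
For the Yule tree with birth rate $1$ and mutation rate $\theta>0$, the height is $x=\e^{-t}$, so that $z=1$ and $g(x)=x^{-\theta}$. Clonal leaves can exist if and only if $\theta<1$, and the clonal set then has dimension $1-\theta$. With $z=\infty$, the same $g$ gives the stable exponent
\[
\phi(\lambda)=\frac{\lambda^{1-\theta}}{\Gamma(1-\theta)\Gamma(1+\theta)}.
\]
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:cpp}]
Fix $y<z$ which is not an atom of $\mu$. Consider the CPP of height $y$, with mutations on its origin branch as well. By Proposition \ref{prop:yule}, it is a pure-birth tree with rate $\dd x/x$, run downwards from $y$. We use the clock $t=\log(y/x)+\mu((x,y])$. Each atom of $\mu$ is thereby spread over a time interval, during which individuals mutate at rate $1$ and do not branch. This does not change the law of the clonal leaves, and it makes the rates diffuse. In terms of the height $x$,
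\[
b(\dd x)=\frac{\dd x}x,\qquad m=\frac{xg(x)}{yg(y)},\qquad A=\frac{W^\mu(x)}{yg(y)},\qquad F(\lambda)=\frac1{1+\lambda x},
\]
and therefore $\Lambda(\lambda)=2\log(1+\lambda x)$. Since $b$ is infinite, $\int m\,\dd b<\infty$ forces $\liminf m=0$. So by \eqref{eq:kendall}, $\PP(S)>0$ if and only if $\int_0g<\infty$.

(i) The teeth higher than $y$ cut the half-line into blocks. Each block but the first is a copy of the marked tree just described, and so a.s.\ has no clonal leaf. Let $y\downarrow0$ along a sequence.

(ii) Theorem \ref{thm:main} applies to the tree of height $y$. Multiply its local time by $yg(y)$. The clonal set $R-\min R$ then has exponent $\phi^y$, where
\[
\frac1{\phi^y(\lambda)}=\int_0^y\frac{g(x)}{(1+\lambda x)^2}\,\dd x,
\]
and the reduced tree is a CPP of height $y$ with tail $1/W^\mu$. The local time of a subtree is now the limit, as $x\downarrow0$, of $W^\mu(x)$ times the number of its prolific lines at height $x$. This expression does not involve $y$.

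To pass to $\widetilde R$, we restart at the first clonal leaf, as in \cite[Proposition 3.9]{DL}. Let $C$ be the set of $s\in[0,T(y))$ whose lineage has no mutation. All but countably many leaves of the tree are lineages of points of $[0,T(y))$. As $\partial$ is compact and has no isolated point, the closure of $C$ is $R$. Each mutation removes an interval that is closed on the left and open on the right, so on $S$ the point $s_0:=\inf C$ belongs to $C$. It is a stopping time for the marked teeth read from left to right, the marks of the origin branch being known at time $0$.

For $s>s_0$, the lineage of $s$ uses teeth in $(s_0,s]$ until it joins the lineage of $s_0$, which has no mutation. By the strong Markov property, conditional on $S$, the set $C-s_0$ and its reduced tree have the law of those obtained from $[0,T(y))$ by ignoring the marks of the origin branch.

Thus the part of $\widetilde R$ before $T(y)$ is the range of a subordinator $\sigma^y$ with exponent $\phi^y$. The local times are consistent, so the $\sigma^y$ extend one another as $y\uparrow z$, while $T(y)\uparrow T(z)$. Their common extension $\sigma$ has closed range $\widetilde R$. For each $s$, we have $\sigma_s=\sigma^y_s$ when $y$ is close to $z$. Hence $\sigma$ is a subordinator with exponent $\lim\phi^y$, which is \eqref{eq:g}. This exponent is unbounded, so $\widetilde R$ is perfect. The statement on the reduced tree extends to all $y<z$ by restriction.

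The drift is $\lim_{\lambda\to\infty}\phi(\lambda)/\lambda=1/g(0+)$, which settles the question of Lebesgue measure. Since $g$ is nonincreasing, splitting \eqref{eq:g} at $1/\lambda$ gives
\[
\tfrac14W^\mu(1/\lambda)\le1/\phi(\lambda)\le\tfrac32W^\mu(1/\lambda),
\]
and the dimension follows from Appendix \ref{app:sub}.

(iii) The pairs $(z,\mu)$ correspond one-to-one to the nonzero, nonnegative, nonincreasing, right-continuous functions $g$ on $(0,\infty)$, taken up to a constant factor. Write $g(x)=\varsigma([0,1/x))$ for a measure $\varsigma$ on $[0,\infty)$. By Fubini's theorem,
\[
\int_0^\infty\frac{g(x)}{(1+\lambda x)^2}\,\dd x=\int_{[0,\infty)}\frac{\varsigma(\dd r)}{\lambda+r},
\]
and this is finite for $\lambda>0$ exactly when $\int_0g<\infty$. The claim follows from the existence and uniqueness of the representation \eqref{eq:stieltjes}.
\end{proof}

\subsection{Mutations at Birth}

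Take the Brownian CPP of height $1$, with Poissonian mutations at a diffuse Radon rate $\mu$ on $(0,1]$. Suppose in addition that, at a clonal branching point of height $x$, exactly $i$ of the two children stay clonal with probability $p_i(x)$. A single mutant child may be put on the left with any probability depending on $x$. Assume that $\int_0p_2(x)\,\dd x/x=\infty$.

All words are in the list \eqref{eq:words}. We have $F(\lambda)=1/(1+\lambda x)$ and
\[
m(x)=\exp\Big(\mu((x,1])-\int_x^1(p_2-p_0)(h)\,\frac{\dd h}h\Big).
\]
By \eqref{eq:kendall}, clonal leaves can exist if and only if $\int_0p_2m\,\dd x/x<\infty$. By Theorem \ref{thm:main}, the clonal set is then regenerative, with
\begin{equation}\label{eq:birth}
\frac1{\phi(\lambda)}=\int_0^1p_2(x)\,m(x)\exp\Big(-\int_0^x\frac{\lambda\,(p_1+2p_2)(h)}{1+\lambda h}\,\dd h\Big)\frac{\dd x}x.
\end{equation}

\begin{remark}
Let $\mu=0$, $p_0=0$ and $p_2=\alpha$. The integrand in \eqref{eq:birth} is then the derivative of $m(x)\exp(-\int_0^x\lambda\alpha(h)(1+\lambda h)^{-1}\dd h)$, and $m(0+)=0$. Hence $\phi(\lambda)=\phi^{(\alpha)}(\lambda+1)$, with $\phi^{(\alpha)}$ Marchal's exponent \eqref{eq:Marchal}.
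\end{remark}

\begin{remark}
Neutral mutations also produce sets outside the class covered by \cite{DL,M15}. Let $\mu=0$, $p_0=1$ on $(1/3,2/3)$ and $p_2=1$ elsewhere. Then
\[
\frac1{\phi(\lambda)}=\frac4{3+\lambda}+\frac{3+2\lambda}{(3+\lambda)^2(1+\lambda)}.
\]
The double pole is incompatible with \eqref{eq:stieltjes}, so $\phi$ is not a complete Bernstein function.
\end{remark}

\section{Trees with Multiple Births}\label{sec:multi}

\subsection{Singularity of the Clonal Set}

Corollary \ref{cor:binary} leaves open the possibility that multiple births only change the law of a regenerative set by a density. We rule this out in the time-homogeneous case.

Let the branching rates be constants $\beta_k$, with $\sum_{k\ge2}\beta_k\,k\log k<\infty$ and $r:=\sum_k(k-1)\beta_k>0$. Measure the boundary by the limit of $\e^{-rt}$ times the counting measure. By the Kesten--Stigum theorem \cite[Chapter III]{AN}, $\E[T]=1$ and $T>0$ on survival. Let neutral mutations occur at a constant rate $\theta\in(0,r)$. If the tree is binary, its infinite lines form a Yule tree of rate $r$, so $R-\min R$ is regenerative with dimension $1-\theta/r$ by Remark \ref{rem:stable}.

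\begin{theorem}\label{thm:sing}
Suppose that $\beta_k>0$ for some $k\ge3$. There is a translation invariant Borel set $\mathcal A$ of compact subsets of the line such that:
\begin{enumerate}[(i)]
\item a.s., $Y(B_u)\in\mathcal A$ for every prolific $u$, and in particular $R\in\mathcal A$ on $S$;
\item for every regenerative set $R'$ and every $x\in(0,\infty]$, a.s.\ $R'\cap[0,x]\notin\mathcal A$.
\end{enumerate}
\end{theorem}

The gaps of a regenerative set come in a uniformly random order. The proof shows that multiple births make the large gaps cluster. We write $N(K,\epsilon)$ for the number of gaps of $K$ longer than $\epsilon$.

\begin{proof}
\emph{The reduced tree.} The clonal process has growth rate $\rho:=r-\theta$, and $\e^{-\rho t}Z_t$ has a positive limit on $S$. Let $Z_t^*$ be the number of prolific individuals. Given $Z_t$, it is binomial with the constant parameter $p=\PP(S)$. So $\e^{-\rho t}Z_t^*$ has a positive limit in probability on $S$, and $\E[Z_t^*\mid S]=\e^{\rho t}$.

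The derivation of \eqref{eq:rates} is valid for all words. The reduced tree therefore splits into $i\ge2$ lines at rate $\beta_i^*:=\sum_k\beta_k\binom kip^{i-1}q^{k-i}$. One of the $\beta_i^*$ with $i\ge3$ is positive, so
\[
\chi:=\sum_{i\ge2}\beta_i^*<\sum_{i\ge2}(i-1)\beta_i^*=\rho.
\]
Fix $\omega$ with $1<\omega<\rho/\chi$.

\emph{Counting gaps.} We claim that, conditional on $S$,
\begin{equation}\label{eq:count}
\frac{\log N(R,\epsilon)}{\log(1/\epsilon)}\xrightarrow[\epsilon\downarrow0]{}\frac\rho r\qquad\text{in probability.}
\end{equation}
Subtrees at time $t$ are copies of the whole tree, with masses multiplied by $\e^{-rt}$. A gap of $R$ either is a gap of some $Y(B_u)$, $u\in\ZZ_t$, or separates two consecutive such sets. Hence
\[
N(R,\e^{-rt})\le Z_t+\e^{rt}\sum_{u\in\ZZ_t}T_u.
\]
The right-hand side has mean $2\e^{\rho t}$, which gives the upper bound. Next, $R$ has zero Lebesgue measure because $\E\sum_{u\in\ZZ_t}T_u=\e^{-\theta t}$. So it has gaps on $S$, and $p_0:=\PP(N(R,\delta)\ge1)$ is positive for small $\delta$. Given $Z_t$, the variable $N(R,\delta\e^{-rt})$ dominates a binomial variable with parameters $Z_t$ and $p_0$. This gives the lower bound.

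\emph{Two large gaps side by side.} Let $G:=\min R$ and $D:=T-\max R$. Each is positive with positive probability given $S$, since an outermost child of the root may mutate and found a family of positive mass. Choose $\delta>0$ and $C<\infty$ so that each of the events $\{G>\delta\}$, $\{D>\delta\}$ and $\{T\le C\}$ has positive probability given $S$. Put
\[
\epsilon_n:=\delta\e^{-rn},\qquad\epsilon_n':=C\e^{-r(1+\omega)n},
\]
and take $n$ so large that $\epsilon_n'<\epsilon_n$.

Group the prolific individuals at time $n$ into $\lfloor Z_n^*/3\rfloor$ disjoint consecutive triples $(u_-,u,u_+)$. Call a triple \emph{good} if
\begin{itemize}
\item $D>\epsilon_n$ in the subtree of $u_-$, and $G>\epsilon_n$ in the subtree of $u_+$;
\item $u$ has a single prolific descendant $v$ at time $(1+\omega)n$, and $T_v\le\epsilon'_n$.
\end{itemize}
Given $Z_n^*$, the triples are good independently, with probability $c_0\e^{-\chi\omega n}$ for a constant $c_0>0$. As $\chi\omega<\rho$, a good triple exists with conditional probability tending to $1$ given $S$. For a good triple, $Y(B_u)$ has diameter at most $\epsilon_n'$ and is bordered by two gaps of $R$ longer than $\epsilon_n$.

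\emph{The set $\mathcal A$.} Let $\mathcal A_n$ consist of the compact sets $K$ such that
\begin{itemize}
\item $N(K,\epsilon_n')\ge n^2N(K,\epsilon_n)^2$;
\item in the ordered list of the gaps of $K$ longer than $\epsilon_n'$, two neighbors are both longer than $\epsilon_n$.
\end{itemize}
Set $\mathcal A:=\limsup_n\mathcal A_n$. Since $1+\omega>2$, the previous step and \eqref{eq:count} show that $\PP(R\in\mathcal A_n\mid S)\to1$. Hence $R\in\mathcal A$ a.s.\ on $S$. The argument applies unchanged inside any prolific subtree, since constant factors do not affect \eqref{eq:count}. This proves (i).

For (ii), we may assume that $K:=R'\cap[0,x]$ is bounded. The successive jumps $J_1,J_2,\dots$ longer than $\epsilon_n'$ of the subordinator are i.i.d. They are independent of their times, of the smaller jumps and of the lifetime. The event $\{N(K,\epsilon_n')=j'\}$ depends on $J_1,\dots,J_{j'}$ only through their sum. So, given also $N(K,\epsilon_n)=j$, the gaps longer than $\epsilon_n$ occupy a uniform $j$-subset of the $j'$ places. The expected number of neighboring pairs among them is $j(j-1)/j'$. Thus $\PP(K\in\mathcal A_n)\le n^{-2}$, and the Borel--Cantelli lemma concludes the proof.
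\end{proof}

\subsection{Discrete Generations}

Consider a Galton--Watson process whose offspring generating function at generation $n$ is $f_n$. Each child born to generation $n$ independently escapes mutation with probability $c_n>0$. Equip the boundary with a branching measure that is positive on survival. Assume that the clonal boundary is nonempty with positive probability and a.s.\ has no isolated point. Let $\PP_n$ be the law of the tree started from one clonal individual of generation $n$.

\begin{prop}\label{prop:discrete}
The set $R-\min R$ is regenerative under $\PP_n(\,\cdot\mid S)$ for every $n$ if and only if every $f_n$ is linear fractional.
\end{prop}

\begin{remark}
In contrast with Corollary \ref{cor:binary}, one starting time is not enough here. Suppose that there are no mutations and that the root has exactly two children. Let each child start a continuous-time process with ternary splits at rate $1$, observed at integer times. The two martingale limits are independent Gamma variables of shape $1/2$. So $T$ is exponential and $R=[0,T]$ is regenerative under $\PP_0$.
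\end{remark}

\begin{proof}
A linear fractional law is a mixture of the point mass at $0$ and a geometric law on $\{1,2,\dots\}$. If $f_n$ is of this kind, generation $n$ can be realized on the time interval $[n,n+1]$ by a period of deaths, then a period of binary births, then a period of mutations, all at finite rates. The total branching rate is infinite because the boundary can be infinite. So Corollary \ref{cor:binary} applies.

Conversely, the proofs of Lemma \ref{lem:basic}(ii)--(iii) use only integer times and the absence of isolated points. The same is true of the first step in the proof of necessity in Theorem \ref{thm:main}. So under each $\PP_n$ there is a branching measure $\LL_n$ whose total mass is exponential given $S$. The Laplace transform $\psi_n$ of this mass is a nonconstant M\"obius function. By Lemma \ref{lem:basic}(ii), the restriction of $\LL_n$ to the subtree of a clonal child is $\gamma_n\LL_{n+1}$, for a constant $\gamma_n>0$. Hence
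\[
\psi_n(\lambda)=f_n\big(1-c_n+c_n\psi_{n+1}(\gamma_n\lambda)\big).
\]
It follows that $f_n$ is a M\"obius function on an interval, and so on $[0,1]$ by analyticity.
\end{proof}

\appendix
\section{Appendix}

\subsection{Facts on Subordinators}\label{app:sub}

We refer to \cite[Chapters 1, 2 and 5]{Ber}. Let $\sigma$ be a subordinator with lifetime $\zeta$, closed range $R'$ and Laplace exponent
\[
\phi(\lambda)=\phi(0)+c\lambda+\int_{(0,\infty)}(1-\e^{-\lambda x})\,\pi(\dd x).
\]
The lifetime is exponential with parameter $\phi(0)$. If $\phi$ is bounded, $R'$ is locally finite. Suppose from now on that $\phi$ is unbounded. Then $R'$ is perfect, its law determines $\phi$ up to a constant factor, and its Hausdorff dimension is a.s.\ $\liminf_{\lambda\to\infty}\log\phi(\lambda)/\log\lambda$. The \textbf{local time} $L$ is the image under $\sigma$ of Lebesgue measure on $[0,\zeta)$. It has no atom, and the restriction of Lebesgue measure to $R'$ is $cL$.

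A \textbf{gap} of a compact set $K$ is a bounded component of its complement. With $N(K,\epsilon)$ the number of gaps longer than $\epsilon$, define
\begin{equation}\label{eq:Psi}
\Psi(K):=\begin{cases}\operatorname{Leb}(K)/c&\text{if }c>0,\\[2pt]
\liminf_nN(K,1/n)/\pi((1/n,\infty))&\text{if }c=0.\end{cases}
\end{equation}
In the second case $\pi$ is infinite. So $\Psi$ is unchanged by translations and by the addition of finitely many points. Almost surely, $L(I)=\Psi(R'\cap I)$ for all compact intervals $I$. For $c=0$, this follows from the strong law of large numbers for the jumps of $\sigma$ in rational time intervals, and monotonicity.

The exponent $\phi$ is a \textbf{complete Bernstein function} if $\pi$ has a completely monotone density. By \cite[Theorem 7.3]{SSV}, this holds if and only if $1/\phi$ is a Stieltjes function. The unbounded complete Bernstein functions are therefore exactly those given by
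\begin{equation}\label{eq:stieltjes}
\frac1{\phi(\lambda)}=\int_{[0,\infty)}\frac{\varsigma(\dd r)}{\lambda+r},\qquad 0<\int_{[0,\infty)}\frac{\varsigma(\dd r)}{1+r}<\infty,
\end{equation}
and $\phi$ determines the measure $\varsigma$.

\subsection{A Strict Correlation Inequality}

The Harris--FKG inequality states that two bounded nondecreasing functions of a Poisson point process with $\sigma$-finite intensity have nonnegative covariance \cite[Theorem 20.4]{LaP}. We need the following strict form.

\begin{lemma}\label{lem:harris}
Let $\mathcal P$ be a Poisson point process with $\sigma$-finite intensity $\varrho$, and let $f$ and $h$ be bounded and nondecreasing. Suppose that
\[
f'(w):=\E[f(\mathcal P+\delta_w)-f(\mathcal P)]\quad\text{and}\quad h'(w):=\E[h(\mathcal P+\delta_w)-h(\mathcal P)]
\]
are positive on a set $\mathcal W$ with $0<\varrho(\mathcal W)<\infty$. Then $\Cov(f(\mathcal P),h(\mathcal P))>0$.
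\end{lemma}

\begin{proof}
For $\epsilon\in(0,1)$, write $\mathcal P=\mathcal P_1+\mathcal P_2$ as a sum of independent Poisson point processes, where $\mathcal P_1$ has intensity $\epsilon\varrho(\,\cdot\cap\mathcal W)$. Let $\bar f(\eta):=\E[f(\eta+\mathcal P_2)-f(\mathcal P_2)]$, and define $\bar h$ likewise. The Harris--FKG inequality for $\mathcal P_2$, conditional on $\mathcal P_1$, gives
\[
\Cov(f(\mathcal P),h(\mathcal P))\ge\Cov(\bar f(\mathcal P_1),\bar h(\mathcal P_1)).
\]
The functions $\bar f$ and $\bar h$ are bounded and vanish at the empty configuration. The process $\mathcal P_1$ is nonempty with probability $O(\epsilon)$, and has two or more points with probability $O(\epsilon^2)$. In particular $\bar f(\delta_w)=f'(w)+O(\epsilon)$ uniformly in $w$, and likewise for $\bar h$. The right-hand side is therefore $\epsilon\int_{\mathcal W}f'h'\,\dd\varrho+O(\epsilon^2)$, which is positive for small $\epsilon$.
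\end{proof}

\end{document}
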